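\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Dd}{\mathbb D}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\codim}{\operatorname{codim}}
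\newcommand{\red}{\mathrm{red}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\st}{\mathrm{st}}

\title{The Macdonald Formula for Nonreduced Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Macdonald formula for Hilbert schemes of points on curves of
arbitrary multiplicity.  Puncture the spectral curves of a meromorphic
Hitchin system along finitely many fibres, and take coefficients in a
nonresonant rank-one local system.  In every rank and genus, and for every
$n$, the direct image from the relative Hilbert scheme of $n$ points is the
intersection complex of the $n$-th exterior power of the twisted first
cohomology.  This holds on the entire Hitchin base, with no correction from
reducible or nonreduced curves.  Every plane curve belongs to such a family.
We obtain a product formula for the intersection cohomology of these
exterior powers.  For trivial coefficients we determine the first nonreduced
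correction for plane curves of every degree, as conjectured by Zhao.
\end{abstract}

\maketitle

\section{Introduction}

Macdonald computed the cohomology of the symmetric products of a smooth curve
from the exterior powers of its first cohomology \cite{Macdonald}.
Katz--Klemm--Vafa applied his formula to complete linear systems in order to
calculate Gopakumar--Vafa invariants, and found corrections from reducible
and multiple curves \cite{KKV}.  Maulik--Yun and Migliorini--Shende proved the
formula for suitable families of integral planar curves, where the direct
image from the relative Hilbert scheme has full support
\cite{MaulikYun,MiglioriniShende}.  Migliorini--Shende--Viviani determined the
additional summands for reduced curves \cite{MSV}.  These theorems rest on
the smoothness of the relative Hilbert schemes.  For conics, smoothness
already fails at four points on a double line.

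Over nonreduced curves, support theorems have been proved for other moduli
spaces.  Chaudouard--Laumon and Maulik--Shen treated semistable sheaves
\cite{ChaudouardLaumon,MaulikShen}.  Zhao formulated a Macdonald formula for
the vanishing cycles of stable pairs on a local del Pezzo surface
\cite{ZhaoI}, and later proved it in cases which include the local plane
\cite{ZhaoII}.  Less is known for the Hilbert schemes themselves.  Luan and
Huang--Jiang--Oblomkov studied the germs $x^uy^v=0$ \cite{Luan,HJO}.  For
plane curves of degree $d\ge3$, Zhao excluded nonreduced supports for at most
$d+1$ points, and conjectured that one appears at $d+2$ points \cite{ZhaoI}.
We know of no earlier support theorem for relative Hilbert schemes which
allows all multiplicities and all numbers of points.

The present paper proves such a theorem for the $L$-function form of
Macdonald's formula.  If $\Lcal$ is a nontrivial rank-one local system on a
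smooth connected affine curve $\Gamma$, this form reads
\begin{equation}\label{eq:classical}
 H_c^*(\Sym^n\Gamma,\Lcal^{(n)})\cong\wedge^nH_c^1(\Gamma,\Lcal)[-n].
\end{equation}
We show that it extends to singular, reducible and nonreduced curves without
any correction term.

Let $\Sigma$ be a smooth connected complex projective curve of genus $g$,
with canonical bundle $\omega$.  Let $D\subset\Sigma$ be a nonempty finite
set and put $\Sigma^\circ=\Sigma\setminus D$.  Fix $r\ge1$ and a line bundle
$L$ with
\[
 \kappa:=\deg L-(2g-2+|D|)\ge0.
\]
The Hitchin base $B=\bigoplus_{i=1}^rH^0(\Sigma,L^i)$ parametrizes the
spectral curves
\[
 C_b=\{y^r+b_1y^{r-1}+\cdots+b_r=0\}\subset\Tot(L).
\]
Let $C_b^\circ$ be the part of $C_b$ over $\Sigma^\circ$, and let
$\pi_n:Y_n\to B$ be the relative Hilbert scheme with fibres
$\Hilb^n(C_b^\circ)$.

Call a rank-one local system $\Lcal$ on $\Sigma^\circ$ \emph{nonresonant} if
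it has finite order and its local monodromies satisfy
\[
 \lambda_x^j\ne1\qquad(x\in D,\ 1\le j\le r).
\]
Such local systems exist exactly when $|D|\ge2$.  Write $\Lcal^{[n]}$ for the
pullback of $\Lcal^{(n)}$ along $Y_n\to\Sym^n\Sigma^\circ$.  Let $B^{\sm}$ be
the dense open set of smooth curves which are \'etale over $D$.  On $B^{\sm}$
the groups $H_c^1(C_b^\circ,\Lcal)$ form a local system $V$ of rank
$r(2g-2+|D|)+r(r-1)\deg L$.

\begin{theorem}[Macdonald formula on the whole base]\label{thm:intro-main}
Let $\Lcal$ be nonresonant.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item For every $n\ge0$,
\[
 R\pi_{n,!}\Lcal^{[n]}[\dim B+n]\cong\IC_B(\wedge^nV).
\]

\item For every $b\in B$, the cohomology
$H_c^*(\Hilb^n(C_b^\circ),\Lcal^{[n]})$ is the stalk of
$\IC_B(\wedge^nV)[-\dim B-n]$ at $b$.  In particular, it vanishes for
$n>\operatorname{rank}V$.

\item With intersection cohomology indexed from degree zero,
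\[
 \sum_{n,i}\dim IH^i(B,\wedge^nV)\,z^iq^n
 =\prod_{j=1}^r\bigl(1+z^{j-1}q^j\bigr)^{2g-2+|D|}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:full-support}, and part (ii) follows by base
change.  Part (iii) is Corollary~\ref{cor:product}.
\end{proof}

In general $Y_n$ is singular and $\pi_n$ is not proper, so even the purity of
the direct image requires an argument.  For $\Sigma=\Pp^1$, $L=\Ocal(1)$ and
$|D|\in\{2,3\}$, the base $B$ consists of all plane curves of degree $r$
which avoid a given point.  These open sets cover the complete linear system.
Euler characteristics do not depend on the rank-one coefficients, so part
(ii) also describes the ordinary Euler characteristic of every
$\Hilb^n(C_b^\circ)$.

For complete curves and trivial coefficients, multiple curves do contribute.
Put $B_d=|\Ocal_{\Pp^2}(d)|$, let $j:B_d^{\red}\hookrightarrow B_d$ be the
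reduced locus, and let $N_d\subset B_d$ be the locus of curves containing a
double line.  Write ${}^pj_{!*}$ for intermediate extension in each perverse
degree.

\begin{theorem}[The double-line correction]\label{thm:intro-double}
Let $d\ge2$, let $\pi:Y\to B_d$ be the relative Hilbert scheme of $d+2$
points, and put $H=R\pi_*\IC_Y$.  Then
\[
 H\cong{}^pj_{!*}j^*H\ \oplus\
 \IC_{N_d}\otimes H^*(\Pp^{d+1})[d+1].
\]
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:string-exists} and~\ref{prop:string-only}.
\end{proof}

This proves the Hilbert-scheme identity in the KKV double-line conjecture of
\cite[Section~8.1]{ZhaoI}, and shows that no other nonreduced support occurs.
The stable-pair identity in that conjecture follows from \cite{ZhaoII}.  We
do not treat its assertions about the $d$-critical chart and the ribbon
attachment.  Nor do we determine the corrections for trivial coefficients
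beyond $d+2$ points.

The proof of Theorem~\ref{thm:intro-main} has two steps.  First we identify
$R\pi_{n,!}\Lcal^{[n]}$ with the direct image of a vanishing-cycle sheaf on a
proper space of stable pairs.  These pairs carry a second Higgs field with
nilpotent residues along $D$.  Bounded stacks of pairs, dimensional reduction
and hyperbolic localization are used in \cite{Toda,Kinjo,ZhaoII}, and the
description of pairs by two Higgs fields is Diaconescu's \cite{Diaconescu}.
We insert at each puncture the clean sheaf on cyclic pairs, familiar from the
theory of mirabolic $\mathcal D$-modules \cite{GanGinzburg,BellamyGinzburg}.
This forces every wall-crossing term to vanish.  The result is duality, both
on $B$ and on slices transverse to the equigeneric directions.

Duality gives a support inequality of the type used by Ng\^o \cite{Ngo}, but
the inequality is not strict.  In the second step we sharpen it by applying
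it to cyclic covers of $\Sigma$ of large degree.  As in
\cite{MiglioriniShende}, weight polynomials are used to detect summands.

Section~\ref{sec:hilbert} contains the estimates on Hilbert schemes and
constructs the slices.  Section~\ref{sec:duality} proves duality, and
Section~\ref{sec:support} excludes proper supports.
Section~\ref{sec:double} treats the double-line correction.

\section{Hilbert schemes of punctured spectral curves}\label{sec:hilbert}

In Sections~\ref{sec:hilbert}--\ref{sec:support}, $\Lcal$ is nonresonant and
sheaves have coefficients in $\overline\Q$.  Having finite order, $\Lcal$ is a
variation of Hodge structure of weight zero with these coefficients.  Weights
refer to mixed Hodge modules \cite{Saito}, extended to stacks as in
\cite{Tubach}.  Since $|D|\ge2$, we have $\deg L\ge2g$ and
\begin{equation}\label{eq:dimB}
 \dim B=\tbinom{r+1}2\deg L+r(1-g).
\end{equation}

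\subsection{Higgs triples}

A \emph{triple} $(E,\theta,s)$ consists of a rank-$r$ bundle on $\Sigma$, a
map $\theta:E\to E\otimes L$, and a section $s$ of $E$.  Put
\[
 \Delta=s\wedge\theta s\wedge\cdots\wedge\theta^{r-1}s
 \in H^0\bigl(\det E\otimes L^{\binom r2}\bigr).
\]

\begin{lemma}\label{lem:triples}
Over $B$, the scheme $Y_n$ is the moduli space of triples such that
$\deg E=n-\binom r2\deg L$ and $\Delta$ has no zero on $D$.  The divisor of
$\Delta$ is the image in $\Sym^n\Sigma^\circ$ of the subscheme.
\end{lemma}

\begin{proof}
Let $b$ be the characteristic polynomial of $\theta$, and let
$E_b=\bigoplus_{i=0}^{r-1}L^{-i}$ be the direct image of $\Ocal_{C_b}$.  By
Cayley--Hamilton, $s$ defines an $\Ocal_{C_b}$-linear map $E_b\to E$ with
determinant $\Delta$.  Its dual is an inclusion $E^\vee\subset E_b^\vee$ of
colength $n$, which is an equality near $D$.  The module $E_b^\vee$ is the
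relative dualizing sheaf of $C_b\to\Sigma$ and is invertible.  Thus
$E^\vee=I_ZE_b^\vee$ for a unique $Z\subset C_b^\circ$ of length $n$.  The
construction is reversible.  It works in families, because a fibrewise
injective map of bundles has flat cokernel.
\end{proof}

\subsection{The weight series}

\begin{lemma}[Multiple curves]\label{lem:multiple}
Let $\Gamma$ be a smooth curve, and let $m\Gamma$ be the $m$-fold zero section
of a line bundle on $\Gamma$.  Then $\Hilb^n(m\Gamma)$ has a stratification
indexed by $(a_1,\ldots,a_m)$ with $\sum ja_j=n$.  The stratum is a bundle of
affine spaces of dimension $\sum(j-1)a_j$ over $\prod_j\Sym^{a_j}\Gamma$.  The
subschemes over $(A_j)$ have cycle $\sum jA_j$.
\end{lemma}

\begin{proof}
Scale the fibres of the line bundle.  The fixed components in the Hilbert
scheme of its total space are the products $\prod_{j\ge1}\Sym^{a_j}\Gamma$,
where the $j$-th factor records vertical subschemes of length $j$.  The
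subschemes supported on $\Gamma$ form Bia\l ynicki-Birula cells of dimension
$n$ over these components \cite[Chapter~7]{Nakajima}.  The limit of $\Ocal_Z$
is its associated graded for the ideal $(y)$ of $\Gamma$.  The limit is killed
by $y^m$ if and only if $\Ocal_Z$ is.  Hence $\Hilb^n(m\Gamma)$ is the union
of the cells with $a_j=0$ for $j>m$.
\end{proof}

For a locally closed $X\subset\Hilb^n(C_b^\circ)$, put
\[
 \mathfrak w(X)=\sum_{i,k}(-1)^i
 \dim\operatorname{gr}^W_kH_c^i(X,\Lcal^{[n]})\,v^k,
 \qquad
 \mathcal Z_b=\sum_{n\ge0}\mathfrak w\bigl(\Hilb^n(C_b^\circ)\bigr)q^n.
\]
For $x\in C_b^\circ$, let $\mathcal Z_x$ be the same series for subschemes
supported at $x$.  It depends only on the complete local ring at $x$.

Write $C_b=\sum m_iC_i$, and let $\widetilde C_i^\circ$ be the normalization
of $C_i^\circ$.  A planar thickening of a smooth affine curve is split.  We may
therefore choose a finite set $T\subset C_b^\circ$ whose complement is a
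disjoint union of multiple curves $m_i\Gamma_i$ as in
Lemma~\ref{lem:multiple}.  Put $t_i=|\widetilde C_i^\circ\setminus\Gamma_i|$.

\begin{proposition}\label{prop:weight-series}
One has
\[
 \mathcal Z_b=\prod_{x\in T}\mathcal Z_x\cdot
 \prod_i\prod_{j=1}^{m_i}
 (1-v^{2j-2}q^j)^{t_i}(1-v^{2j-1}q^j)^{-\chi(\widetilde C_i^\circ)}.
\]
\end{proposition}

\begin{proof}
Consider a puncture of $\widetilde C_i^\circ$ with ramification index $e$ over
$x\in D$.  For $1\le j\le m_i$ we have $je\le r$, so the monodromy
$\lambda_x^{je}$ of $\Lcal^j$ is nontrivial.  Hence
$H_c^*(\widetilde C_i^\circ,\Lcal^j)$ lies in degree one, is pure of weight
one, and has dimension $-\chi(\widetilde C_i^\circ)$.  Removing $t_i$ points
adds $t_i$ classes of degree one and weight zero.  Stratify by the lengths at
the points of $T$ and on the $m_i\Gamma_i$, and apply
Lemma~\ref{lem:multiple} and \eqref{eq:classical}.
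\end{proof}

\subsection{A lower perverse bound}

For a smooth connected locally closed $W\subset B$, put
\[
 K_n^W(\Lcal)=\bigl(R\pi_{n,!}\Lcal^{[n]}\bigr)\big|_W[\dim W+n].
\]

\begin{proposition}\label{prop:lower}
The complex $K_n^W(\Lcal)$ lies in ${}^pD^{\ge0}(W)$.
\end{proposition}

\begin{proof}
The surface $U=\Tot(L|_{\Sigma^\circ})$ is affine.  Choose a
finite-dimensional space $F\subset H^0(U,L^r)$ which contains the equations of
all the $C_b^\circ$ and surjects onto $H^0(Z,L^r)$ for every
$Z\in\Hilb^n(U)$.  The incidence variety $Y_F\subset\Hilb^n(U)\times F$ is a
vector bundle over $\Hilb^n(U)$, of total dimension $\dim F+n$.

Consider the proper map $h:Y_F\to\Sym^nU\times F$.  The fibre square of
$\Hilb^n(U)\to\Sym^nU$ has dimension $2n$ \cite{Briancon}, so the fibre square
of $h$ has dimension at most $2n+(\dim F-n)$.  Thus $h$ is semismall and
$Rh_*\Lcal^{[n]}[\dim F+n]$ is perverse.  The projection to $F$ is affine.  By
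Artin vanishing, the compactly supported direct image to $F$ lies in
${}^pD^{\ge0}$.  Finally, $W\subset F$ is locally cut out by
$c=\dim F-\dim W$ equations, and restriction followed by $[-c]$ preserves
${}^pD^{\ge0}$ \cite[Section~4.1]{BBD}.
\end{proof}

\subsection{Transverse slices}\label{sec:slices}

Fix $b\in B$.  Let $\widetilde C$ be the normalization of $(C_b)_{\red}$, let
$\nu:\widetilde C\to\Sigma$ be the projection, and let $\partial$ be the
reduced inverse image of $D$.  The line bundle
\[
 \Theta=\nu^*\bigl(\omega L^{-1}(D)\bigr)(-\partial)
\]
has negative degree on each component of $\widetilde C$.  Define
\[
 \epsilon(b)=\dim B-h^1(\widetilde C,\Theta).
\]
Riemann--Roch and \eqref{eq:dimB} give
\begin{equation}\label{eq:epsilon}
 \epsilon(b)=\epsilon_0(b)+\tfrac12\bigl(r|D|-|\partial|\bigr),
\end{equation}
where
\[
 \epsilon_0(b)=\tbinom{r+1}2\deg L+\tfrac r2\chi(\Sigma^\circ)
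 +\tfrac12\chi(\widetilde C\setminus\partial)-\kappa\deg\nu.
\]
The last term of \eqref{eq:epsilon} is nonnegative.  It is zero exactly when
$C_b$ is \'etale over $D$, in which case $C_b$ is reduced.

\begin{lemma}[Severi inequality]\label{lem:severi}
If $b$ is a general point of an irreducible subvariety $Z\subset B$, then
$\codim_BZ\ge\epsilon(b)$.
\end{lemma}

\begin{proof}
Over an \'etale neighbourhood of $b$ in $Z$, the marked curves
$(\widetilde C,\partial)$ form a smooth family.  The multiplicities of the
components and the ramification indices over $D$ are constant.  A tangent
vector to $Z$ therefore gives a section of the cokernel of
\[
 T_{\widetilde C}(-\partial)\longrightarrow
 T_{\Tot(L)}(-\log D)\big|_{\widetilde C}.
\]
The determinant of the target is $\nu^*(\omega L^{-1}(D))^{-1}$.  Taking
exterior products gives a section of $\omega_{\widetilde C}\otimes\Theta^{-1}$.
If it is zero, then over a general point of $\Sigma$ no root of $b$ moves to
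first order, and the tangent vector is zero.  Serre duality now gives
$\dim Z\le h^1(\Theta)$.
\end{proof}

Choose a finite set $Q\subset\Sigma^\circ$ such that
$B\to\bigoplus_iL^i|_Q$ is injective.  An element $\xi=(\xi_{i,x})$ of
$\bigoplus_i(L^i|_Q)^\vee$ defines a linear function on $B$.  The residue
identifies $L^{-i}|_x$ with $\omega L^{-i}(x)|_x$.  Hence the polynomials
\[
 \xi_x(y)=\sum_{i=1}^r\xi_{i,x}y^{i-1}\qquad(x\in Q)
\]
also define a polar part for $\omega L^{-1}$ along the fibres over $Q$.  Let
$c_b(\xi)\in H^1(\widetilde C,\Theta)$ be the obstruction to realizing this
polar part by a section of $\Theta(\nu^*Q)$.  The map $c_b$ factors as
\[
 \bigoplus_i(L^i|_Q)^\vee\longrightarrow
 B^\vee=H^1(C_b,\omega L^{-1})\longrightarrow H^1(\widetilde C,\Theta).
\]
The first arrow is surjective by the choice of $Q$.  The second is surjective
because it comes from a generically surjective map of sheaves on $C_b$.

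Let $\tau:B\to B$ be the automorphism whose $i$-th component is $1/i$ times
the $i$-th power sum of the roots.  For a subspace $\Xi$ on which $c_b$ is
injective, call
\[
 W=\{b'\in B:\xi(\tau(b')-\tau(b))=0\text{ for all }\xi\in\Xi\}
\]
a \emph{slice through $b$}.  It is an affine space of codimension $\dim\Xi$.
The choice $\Xi=0$ gives $B$, and a maximal $\Xi$ gives a slice of dimension
$\epsilon(b)$.

\section{Vanishing cycles with nilpotent residues}\label{sec:duality}

Fix $n$, a point $b$, and a slice $W$ through $b$ defined by $\Xi$.  Put
$m=\dim W+n$ and $M=\omega L^{-1}(D+Q)$.

\subsection{Cyclic pairs}

On $\mathfrak m=\End(\C^r)\times\C^r$, consider the function
$\Delta=\det(s,\theta s,\ldots,\theta^{r-1}s)$.  Let $\Fcal_\lambda$ be the
extension by zero from $\{\Delta\ne0\}$ of the pullback of the local system on
$\C^*$ with monodromy $\lambda$.  We write covectors on $\mathfrak m$ as pairs
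$(p,J)$, acting by $\tr(p\dot\theta)+J\dot s$.

\begin{lemma}\label{lem:cyclic}
Suppose that $\lambda^j\ne1$ for $1\le j\le r$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item The sheaf $\Fcal_\lambda$ is also the derived direct image of its
restriction to $\{\Delta\ne0\}$.
\item For every covector $(p,J)$ in the singular support of $\Fcal_\lambda$,
the matrix $p$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots of the Bernstein--Sato polynomial of $\Delta$ are the numbers
$-1-i/j$ with $0\le i<j\le r$ \cite[Theorem~1.1]{Walters}.  By the theorem of
Malgrange and Kashiwara, each monodromy eigenvalue on the nearby cycles of
$\Delta$ is a root of unity of order at most $r$.  Thus $\lambda^{\pm1}$ is
not an eigenvalue, which proves (i).

By \cite[Theorem~3.2]{Ginsburg}, every covector in the singular support is a
limit of covectors $t\,d\log\Delta$ at points of $\{\Delta\ne0\}$, with
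$t\to0$.  It is therefore enough to treat $(p,J)=d\log\Delta$.  The function
$\Delta$ transforms under $\mathrm{GL}_r$ by the determinant, so
\[
 [\theta,p]+sJ=1.
\]
Let $\alpha$ be the covector with $\alpha\theta^is=0$ for $i<r-1$ and
$\alpha\theta^{r-1}s=1$.  For any vector $u$, adding $u\alpha$ to $\theta$ does
not change $\Delta$.  Hence $\alpha p=0$.  Multiplying the display on the left
by $\alpha\theta^i$, for $i<r-1$, gives
$\alpha\theta^{i+1}p=\alpha\theta^ip\theta+\alpha\theta^i$.  By induction,
$\alpha\theta^ip=i\alpha\theta^{i-1}$ for $1\le i<r$.  The covectors
$\alpha,\ldots,\alpha\theta^{r-1}$ form a basis, so $p$ is nilpotent.
\end{proof}

\subsection{A global critical chart}

Put $\mu_0=-(r-1)\max\{0,\deg L,\deg M\}$.  Suppose that a bundle $E'$ of rank
at most $r$ is generically generated by one section under maps
$E'\to E'\otimes L$ and $E'\to E'\otimes M$.  Words of length less than $r$
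suffice, so $E'$ is generically a quotient of a sum of line bundles
$L^{-i}M^{-j}$ with $i+j<r$.  Consequently
\begin{equation}\label{eq:slope}
 \text{every quotient bundle of $E'$ has slope at least $\mu_0$.}
\end{equation}
Let $\Ucal$ be the stack of bundles of rank $r$ and degree
$n-\binom r2\deg L$ which satisfy \eqref{eq:slope}.  It is smooth and of finite
type.  Choose a finite set $P\subset\Sigma\setminus(D\cup Q)$ so large that,
for all $E\in\Ucal$,
\begin{equation}\label{eq:vanishing}
 H^0(\End E\otimes M(-P))=0,\qquad H^0(E^\vee\otimes\omega(D-P))=0.
\end{equation}
By Serre duality, $\End E\otimes L(P-D-Q)$ and $E(P-D)$ then have no first
cohomology.

Let $\mathcal A\to\Ucal$ be the vector bundle of pairs
\[
 \theta\in H^0(\End E\otimes L(P)),\qquad s\in H^0(E(P)).
\]
Let $\mathcal E$ be the bundle on $\mathcal A$ with fibre
$(\End E\otimes L(P)\oplus E(P))|_P\oplus\Xi^\vee$, and let $e$ be its rank.
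It has a section $\sigma$, given by the polar parts of $(\theta,s)$ and the
functional
\[
 \xi\longmapsto\sum_{i,x}\xi_{i,x}
 \bigl(\tfrac1i\tr\theta(x)^i-\tau_i(b)(x)\bigr).
\]
The zero locus $\mathfrak P$ of $\sigma$ is the stack of triples with
$E\in\Ucal$ and characteristic polynomial in $W$.  Riemann--Roch gives
$\dim\mathcal A-e=m$.  Let $\rho:\Xcal\to\mathcal A$ be the total space of
$\mathcal E^\vee$, and let $f:\Xcal\to\C$ be the pairing with $\sigma$.

Let $\operatorname{Pic}_D^n$ parametrize line bundles of degree $n$ with a
trivialization on $D$.  Its first homology is $H_1(\Sigma^\circ)$, so $\Lcal$
determines a local system on it.  The pullback of this local system to
$\Sym^n\Sigma^\circ$ is $\Lcal^{(n)}$.  Its monodromy under rotation of the
trivialization at $x$ is $\lambda_x$.  On the open substack of $\mathcal A$
where $\Delta$ has no zero on $D$, the pair
$(\det E\otimes L^{\binom r2},\Delta|_D)$ defines a map to
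$\operatorname{Pic}_D^n$.  Pull back the local system and extend it by zero to
a sheaf $\Fcal$ on $\mathcal A$.  By Lemma~\ref{lem:triples} and
\eqref{eq:slope}, $\Fcal|_{\mathfrak P}$ is the extension by zero of
$\Lcal^{[n]}$ from $Y_n|_W$.

After framing $E$ and $L$ on $D$, evaluation at $D$ gives a map from
$\mathcal A$ to $\mathfrak m^D$, which is smooth by \eqref{eq:vanishing}.
Locally $\Fcal$ is the pullback of $\boxtimes_x\Fcal_{\lambda_x}$.  Define
\[
 \Phi(\Lcal)=\phi_{f,1}\bigl(\rho^*\Fcal[\dim\Xcal]\bigr),
\]
where $\phi_{f,1}$ is the unipotent summand of the perverse vanishing-cycle
functor.  This functor commutes with Verdier duality, so
Lemma~\ref{lem:cyclic}(i) gives
\begin{equation}\label{eq:phi-dual}
 \Dd\Phi(\Lcal)\cong\Phi(\Lcal^{-1})(m+2e).
\end{equation}

Dimensional reduction states that, for any constructible complex $\mathcal G$
on $\mathcal A$, the natural map
$R\rho_!\phi_f\rho^*\mathcal G\to\mathcal G|_{\mathfrak P}[-2e](-e)$ is an
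isomorphism \cite[Theorem~A.1]{Davison}.  This map factors through the
unipotent summand.  Hence
\begin{equation}\label{eq:reduction}
 R\rho_!\Phi(\Lcal)\cong\Fcal|_{\mathfrak P}[m](-e).
\end{equation}

Let $\Lambda$ be the stack of tuples $(E,\theta,s,p,J,\xi)$ with
\[
 (E,\theta,s)\in\mathfrak P,\quad p\in H^0(\End E\otimes M),\quad
 J\in H^0(E^\vee\otimes\omega(D)),\quad\xi\in\Xi,
\]
subject to
\begin{equation}\label{eq:lambda}
 [\theta,p]+sJ=0,\qquad
 \Res_xp=\xi_x(\theta(x))\ \ (x\in Q),\qquad
 \Res_xp\text{ nilpotent}\ \ (x\in D).
\end{equation}
By \eqref{eq:vanishing}, the pair $(p,J)$ is determined by its restriction to
$P$.  The residue pairing at $P$ therefore embeds $\Lambda$ as a closed
substack of $\Xcal$.  Let $\Pi:\Lambda\to W$ be the characteristic polynomial
of $\theta$.

\begin{lemma}\label{lem:support}
The sheaf $\Phi=\Phi(\Lcal)$ is supported on $\Lambda$.
\end{lemma}

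\begin{proof}
At a point of the support, $df$ lies in the singular support of $\rho^*\Fcal$
\cite[Section~8.6]{KashiwaraSchapira}.  By Lemma~\ref{lem:cyclic}(ii), after
framing on $D$ we have
\begin{equation}\label{eq:df}
 df=\sum_{x\in D}\bigl(\tr(p_x\,d\theta(x))+J_x\,ds(x)\bigr)
\end{equation}
with each $p_x$ nilpotent.  Along the fibres of $\rho$, this says that
$\sigma=0$.

Next vary $\theta$.  The fibre coordinates of $\Xcal$ at $P$, the matrices
$\xi_x(\theta(x))$ at $Q$, and the matrices $-p_x$ at $D$ define a polar part
for $\End E\otimes\omega L^{-1}(-P)$.  Equation \eqref{eq:df} says that this
polar part annihilates $H^0(\End E\otimes L(P))$.  By Serre duality, it comes
from a section $p$ of $\End E\otimes M$.  Varying $s$ produces $J$ in the same
way.

Finally, take $z\notin P\cup Q\cup D$ and a local meromorphic section $u$ of
$\End E$ at $z$.  Deform $E$ to first order by regluing with $u$.  The pair
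$(\theta,s)$ extends, since $\mathcal A\to\Ucal$ is smooth.  Away from $z$,
the extension is a variation $(\dot\theta,\dot s)$ whose polar part at $z$ is,
up to a common sign, that of $([u,\theta],us)$.  Equation \eqref{eq:df} says
that the residues of $\tr(p\dot\theta)+J\dot s$ on $P\cup Q\cup D$ have sum
zero.  By the residue theorem,
\[
 \Res_z\tr\bigl(u([\theta,p]+sJ)\bigr)=0.
\]
This holds for every $u$, and gives the first equation in \eqref{eq:lambda}.
\end{proof}

\subsection{The unstable strata}

For a point of $\Lambda$, let $E'\subset E$ be the smallest subbundle which
contains $s$ and is preserved by $\theta$ and $p$.  Let
$\Lambda^{\st}\subset\Lambda$ be the open substack where $E'=E$.

\begin{proposition}\label{prop:unstable}
One has $R\Pi_!(\Phi|_{\Lambda\setminus\Lambda^{\st}})=0$.
\end{proposition}

\begin{proof}
Let $\Lambda_{r',d'}$ be the locus where $E'$ has rank $r'<r$ and degree $d'$.
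By \eqref{eq:slope}, $E'\oplus E/E'$ belongs to $\Ucal$.  In particular, only
finitely many pairs $(r',d')$ occur.  The rank $r'$ is lower semicontinuous.
Under a specialization which preserves $r'$, the flat limit of $E'$ contains
$s$ and is preserved by $\theta$ and $p$.  It is thus a subsheaf of full rank
in the special $E'$.  Hence $d'$ can only increase, and if it stays constant,
the limit equals the special $E'$.  The $\Lambda_{r',d'}$ therefore form a
stratification, and it is enough to treat one of them.

Write $\Xcal=[X/\mathrm{GL}_N]$ by choosing a basis of sections of a fixed high
twist of $E$.  Here $X$ is a smooth quasi-projective scheme.  Take a
cocharacter with two weights, zero on the sections of $E'$ and negative on a
complement.  The parts of its attractor and fixed locus of type $(r',d')$
give, after passing to quotient stacks, a diagram
\[
 \Xcal\xleftarrow{\ \iota\ }\Xcal^+\xrightarrow{\ \gamma\ }\Xcal^0.
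\]
A point of $\Xcal^+$ is a point of $\Xcal$ together with a subbundle $G$ of
rank $r'$ and degree $d'$, such that $G\oplus E/G\in\Ucal$.  The subbundle
contains $s$ and is preserved by $\theta$, and $G|_P$ is preserved by the
matrix coordinates of $\Xcal$ at $P$.  The map $\gamma$ takes the associated
graded.

For $\C^*$-equivariant complexes and invariant functions, Braden's hyperbolic
localization $R\gamma_!\iota^*$ commutes with nearby cycles
\cite{Braden,Richarz}.  On $\Xcal^+$, the vector $s(x)$ lies in a proper
$\theta(x)$-stable subspace for each $x\in D$.  Thus
$\iota^*\rho^*\Fcal=0$.  Both the restriction of $\rho^*\Fcal$ to $f=0$ and
its nearby cycles therefore have zero hyperbolic localization, and
\begin{equation}\label{eq:hyperbolic}
 R\gamma_!\iota^*\Phi=0.
\end{equation}
This argument is made on $X$.  The conclusion descends to the stacks, because
a parabolic subgroup differs from its Levi factor by an affine space.

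At a point of $\iota^{-1}\Lambda$, the map $G\to(E/G)\otimes M$ induced by $p$
vanishes on $P$.  It is zero by \eqref{eq:vanishing} for $G\oplus E/G$.  Thus
$p$ preserves $G$, and the associated graded lies in $\Lambda$.  Let
$\Omega\subset\Xcal^0$ be the locally closed locus of graded points of
$\Lambda$ at which $s$ generically generates $G$ under $\theta$ and $p$.  Then
\[
 \iota:\gamma^{-1}\Omega\cap\iota^{-1}\Lambda\longrightarrow\Lambda_{r',d'}
\]
is representable, and each geometric fibre is the single point $G=E'$.  The map
is proper by the first paragraph.  The characteristic polynomial of $\theta$
factors through $\gamma$.  Hence $R\Pi_!(\Phi|_{\Lambda_{r',d'}})$ is the
compactly supported direct image of $(R\gamma_!\iota^*\Phi)|_\Omega$.  It
vanishes by \eqref{eq:hyperbolic}.
\end{proof}

\subsection{Properness and duality}

\begin{proposition}\label{prop:proper}
The map $\Pi:\Lambda^{\st}\to W$ is proper over a Zariski neighbourhood of $b$.
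\end{proposition}

\begin{proof}
The equation $[\theta,p]+sJ=0$ implies that $J$ annihilates the subspace
generated by $s$ \cite[Chapter~2]{Nakajima}.  On $\Lambda^{\st}$ we therefore
have $J=0$ and $[\theta,p]=0$.  Thus $(E,\theta,p,s)$ is a stable pair on the
threefold $\Tot(L\oplus M)$, with support finite over $\Sigma$.

Put $B'=\bigoplus_{i=1}^rH^0(M^i)$, and record also $\xi$ and the
characteristic polynomial of $p$.  We claim that the resulting map
\begin{equation}\label{eq:big-map}
 \Lambda^{\st}\longrightarrow W\times\Xi\times B'
\end{equation}
is proper.  Over a discrete valuation ring, a stable pair has a unique limit
on a projective compactification of the threefold \cite{PT}.  Suppose that the
image under \eqref{eq:big-map} extends.  By flatness, the family is then
annihilated by the two characteristic polynomials.  The limit is supported on
the fibre product of two spectral curves, which is finite over $\Sigma$.  By
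purity it is a bundle on $\Sigma$, and it lies in $\Ucal$ by \eqref{eq:slope}.
The conditions \eqref{eq:lambda} are closed.  This proves the claim.

Now take a point of $\Lambda^{\st}$ over $b$, and a component $\widetilde C_i$
of $\widetilde C$.  Let $\Gamma$ be the normalization of any component of the
support of the pair which dominates $C_i$.  On $\Gamma$ the operators $\theta$
and $p$ have eigenvalues $y$ and $z$, which are sections of the pullbacks of
$L$ and $M$.  By \eqref{eq:lambda}, $z$ vanishes at every point over $D$.  Near
$x\in Q$, the difference between $p$ and a local lift of the polar part
$\xi_x(\theta)$ is regular, and so are its eigenvalues.  Thus $z$ has polar
part $\xi_x(y)$.

Take the trace of $z$ along $\Gamma\to\widetilde C_i$ and divide by the degree.
The result is a section of $\nu^*M(-\partial)=\Theta(\nu^*Q)$ on
$\widetilde C_i$ with the same polar parts.  Since $i$ was arbitrary,
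$c_b(\xi)=0$, and hence $\xi=0$.  Then $z$ is a section of the pullback of
$\omega L^{-1}(D)$.  This bundle has degree $-\kappa\le0$ on $\Sigma$, and $z$
has a zero.  Therefore $z=0$ on every component, so $p$ is nilpotent.

The image of \eqref{eq:big-map} is closed.  It is stable under scaling of
$(p,\xi)$, which acts on $\Xi\times B'$ with positive weights.  Its weighted
projectivization is proper over $W$ and, as just shown, has empty fibre over
$b$.  Over a neighbourhood of $b$ the image thus lies in $W\times\{0\}$.
\end{proof}

\begin{theorem}[Duality on slices]\label{thm:duality}
Near $b$, the complex $K_n^W(\Lcal)$ is perverse and pure of weight $m$, and
\[
 \Dd K_n^W(\Lcal)\cong K_n^W(\Lcal^{-1})(m).
\]
\end{theorem}

\begin{proof}
Equation \eqref{eq:reduction}, Lemma~\ref{lem:support} and
Proposition~\ref{prop:unstable} give
\[
 K_n^W(\Lcal)(-e)\cong R\Pi_!\Phi(\Lcal)
 \cong R\Pi_!\bigl(\Phi(\Lcal)|_{\Lambda^{\st}}\bigr).
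\]
Near $b$, the last direct image is proper by Proposition~\ref{prop:proper}.
The duality now follows from \eqref{eq:phi-dual}.  For both $\Lcal$ and
$\Lcal^{-1}$, the complex $K_n^W$ lies in ${}^pD^{\ge0}$ by
Proposition~\ref{prop:lower}.  It has weights at most $m$, being a compactly
supported direct image.  Duality gives the two opposite inequalities.
\end{proof}

\begin{corollary}\label{cor:amplitude}
The complex $K_n^B(\Lcal)$ is a pure perverse sheaf on $B$.  For every
$b\in B$,
\[
 H_c^i\bigl(\Hilb^n(C_b^\circ),\Lcal^{[n]}\bigr)=0
 \qquad\text{if }i>n+\epsilon(b).
\]
\end{corollary}

\begin{proof}
For the first statement take $\Xi=0$.  For the second take a slice of
dimension $\epsilon(b)$, and use that a perverse sheaf has no stalk cohomology
in positive degrees.
\end{proof}

\section{Support exclusion on the Hitchin base}\label{sec:support}

Corollary~\ref{cor:amplitude} and Lemma~\ref{lem:severi} still allow supports
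of codimension exactly $\epsilon(b)$.  We now remove the boundary term in
\eqref{eq:epsilon}.

\subsection{Cyclic covers}

Define
\[
 e(b)=\sup_{n\ge0}
 \Bigl(\deg_v\mathfrak w\bigl(\Hilb^n(C_b^\circ)\bigr)-n\Bigr).
\]
The weights of $H_c^i$ are at most $i$, so Corollary~\ref{cor:amplitude} gives
$0\le e(b)\le\epsilon(b)$.

\begin{proposition}\label{prop:cover}
For every $b\in B$, one has $e(b)\le\epsilon_0(b)$.
\end{proposition}

\begin{proof}
Let $N>|D|$ be a prime which does not divide the order of $\Lcal$.  The
residues $1,\ldots,1,1-|D|$ modulo $N$ define a connected cyclic cover
$\Sigma'\to\Sigma$ of degree $N$.  It is totally ramified over $D$ and \'etale
elsewhere.  Let $D'$ be the reduced inverse image of $D$, and pull back $L$,
$\Lcal$ and $b$ to $L'$, $\Lcal'$ and $b'$.  The pullback of $\omega(D)$ is
$\omega_{\Sigma'}(D')$, so $\kappa'=N\kappa\ge0$.  The monodromies
$\lambda_x^N$ have the same orders as the $\lambda_x$.  All preceding results
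therefore apply to $b'$.

The map $C_{b'}^\circ\to C_b^\circ$ is \'etale of degree $N$.  Hence
$\epsilon_0(b')=N\epsilon_0(b)$.  Proposition~\ref{prop:weight-series}, applied
with the inverse image of $T$, gives $\mathcal Z_{b'}=\mathcal Z_b^N$.  After
the substitution $q=u/v$, the series $\mathcal Z_b$ lies in
$\mathbb Z[[u]]((v^{-1}))$ and has degree $e(b)$ in $v$.  Since
$\mathbb Z[[u]]$ is a domain, $e(b')=Ne(b)$.  On the other hand $|D'|=|D|$, so
\eqref{eq:epsilon} gives
\[
 Ne(b)=e(b')\le\epsilon(b')\le N\epsilon_0(b)+\tfrac12r|D|.
\]
Divide by $N$ and let $N$ tend to infinity.
\end{proof}

\subsection{Full support}

\begin{lemma}\label{lem:reduced}
Suppose that $C_b$ is \'etale over $D$ and $\epsilon(b)\ge1$.  Then
$H_c^i(\Hilb^n(C_b^\circ),\Lcal^{[n]})=0$ for $i\ge n+\epsilon(b)$.
\end{lemma}

\begin{proof}
The curve is reduced and $\Theta=\nu^*(\omega L^{-1})$.  Comparing Euler
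characteristics on $C_b$ and $\widetilde C$ shows that
$\epsilon(b)=\sum_x\delta_x$, the sum of the $\delta$-invariants of the
singular points.  The punctual Hilbert scheme of length $k\ge1$ at $x$ has
dimension at most $k-1$ \cite{Briancon}.  It also embeds in the affine Springer
fibre of fractional ideals, which has dimension $\delta_x$
\cite{Bezrukavnikov}.  Its cohomology therefore lies in degrees at most
$k+\delta_x-1$.

Stratify by the lengths $k_x$ at the singular points.  By
\eqref{eq:classical}, $k_0$ points on the smooth locus contribute only in
degree $k_0$.  Each stratum thus has cohomology in degrees at most
$n+\sum_{k_x>0}(\delta_x-1)\le n+\epsilon(b)-1$.
\end{proof}

\begin{theorem}\label{thm:full-support}
For every $n$, one has $K_n^B(\Lcal)\cong\IC_B(\wedge^nV)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:amplitude}, $K_n^B(\Lcal)$ is a direct sum of
intersection complexes of weight $\dim B+n$.  By \eqref{eq:classical}, its
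restriction to $B^{\sm}$ is $\wedge^nV[\dim B]$.  It remains to exclude a
summand whose support $Z$ has codimension $c\ge1$.

Let $b$ be a general point of such a support.  The summand contributes a
nonzero subspace of weight $n+c$ to
$H_c^{n+c}(\Hilb^n(C_b^\circ),\Lcal^{[n]})$.  The higher groups vanish by
perversity, and the lower groups have smaller weights.  Thus $v^{n+c}$ occurs
in the weight polynomial.  Proposition~\ref{prop:cover}, \eqref{eq:epsilon} and
Lemma~\ref{lem:severi} give
\[
 c\le e(b)\le\epsilon_0(b)\le\epsilon(b)\le c.
\]
Equality holds throughout.  Hence $C_b$ is \'etale over $D$ and
$\epsilon(b)=c$.  This contradicts Lemma~\ref{lem:reduced}.
\end{proof}

\begin{corollary}\label{cor:product}
There is an isomorphism
\[
 IH^i(B,\wedge^nV)\cong
 \bigoplus_{\substack{\sum ja_j=n\\ \sum(j-1)a_j=i}}\
 \bigotimes_{j=1}^r\wedge^{a_j}H^1(\Sigma^\circ,\Lcal^j).
\]
Each $H^1(\Sigma^\circ,\Lcal^j)$ has dimension $2g-2+|D|$.
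\end{corollary}

\begin{proof}
Scaling the fibres of $L$ contracts $B$ to the origin, and $K_n^B(\Lcal)$ is
equivariant.  Its hypercohomology is therefore its stalk at the origin.
Theorem~\ref{thm:full-support} gives
\[
 IH^i(B,\wedge^nV)\cong
 H_c^{n+i}\bigl(\Hilb^n(r\Sigma^\circ),\Lcal^{[n]}\bigr).
\]
Apply Lemma~\ref{lem:multiple} and \eqref{eq:classical}.  The stratum $(a_j)$
contributes the displayed tensor product in degree $\sum(2j-1)a_j$, and its
weight equals its degree.  The connecting maps between strata consequently
vanish.
\end{proof}

\section{The double-line correction}\label{sec:double}

In this section coefficients are rational, and $L$ denotes a line in $\Pp^2$
with equation $\ell$.  Put $n=d+2$ and $m=\dim B_d+n$, and keep the notation of
Theorem~\ref{thm:intro-double}.  We use three facts from
\cite[Sections~2.4 and~8.1]{ZhaoI}.  The Hilbert scheme of $n$ points on any
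plane curve has dimension at most $n$.  Both $N_d$ and the whole nonreduced
locus have codimension $2d-1$.  The map
$\nu_d:B_1\times B_{d-2}\to N_d$, $(L,C')\mapsto2L+C'$, is the normalization,
so that $\IC_{N_d}=\nu_{d,*}\Q[\dim N_d]$.

\subsection{The incidence triangle}

Let $\mathfrak S\subset Y$ be the locus of pairs $(Z,2L+C')$ with
$Z\subset L$.  It is a $\Pp^n$-bundle over $B_1\times B_{d-2}$.  For $d=2$ the
next lemma is proved in \cite[Section~8]{ZhaoI}.  We follow that argument,
using the pairing proposed there for general $d$.

\begin{lemma}\label{lem:triangle}
The scheme $Y$ is smooth of dimension $m$ outside $\mathfrak S$.  Put
$A=R\pi_*\Q_Y[m]$ and $S=\IC_{N_d}\otimes H^*(\Pp^n)[n]$.  There is a
distinguished triangle
\[
 S\longrightarrow A\longrightarrow H\longrightarrow S[1].
\]
\end{lemma}

\begin{proof}
A subscheme of length $d+2$ imposes independent conditions on curves of degree
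$d$ unless it lies on a line \cite[Lemma~34]{BGI}.  The collinear locus
$\mathfrak B\subset\Hilb^n(\Pp^2)$ is smooth of codimension $d$.  Outside it,
$Y$ is a projective bundle.

At $Z\subset L$, the evaluation map has kernel $\ell H^0(\Ocal(d-1))$ and
cokernel $H^1(\Ocal_L(-2))$.  The normal space of $\mathfrak B$ is
$H^0(\Ocal_Z(1))/H^0(\Ocal_L(1))=H^1(\Ocal_L(-d-1))$.  The normal derivative of
the evaluation map is given by restriction to $L$, followed by the perfect
pairing
\[
 H^1(\Ocal_L(-d-1))\otimes H^0(\Ocal_L(d-1))\longrightarrow H^1(\Ocal_L(-2)).
\]
Split off an invertible block, so that the evaluation map becomes a single row
vanishing on $\mathfrak B$.  Then $d$ of its entries, $u_1,\ldots,u_d$,
generate the ideal of $\mathfrak B$.  Column operations clear the others.  Thus
$Y$ has the local equation $\sum_{i=1}^du_iy_i=0$, with singular locus
$\mathfrak S$.

The link of this quadric cone has one-dimensional rational cohomology in
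degrees $0$, $2d-2$, $2d-1$ and $4d-3$, and none in other degrees.  Hence the
kernel of the perverse surjection $\Q_Y[m]\to\IC_Y$ is a shifted rank-one local
system on $\mathfrak S$.  It is constant because $\mathfrak S$ is simply
connected.  Now apply $R\pi_*$.
\end{proof}

\subsection{The Lefschetz string}

By the decomposition theorem, $H={}^pj_{!*}j^*H\oplus\mathcal N$ with
$\mathcal N$ supported on the nonreduced locus.  Both summands satisfy relative
hard Lefschetz \cite{BBD}.

\begin{proposition}\label{prop:string-exists}
The complex $\mathcal N$ contains $\IC_{N_d}\otimes H^*(\Pp^{d+1})[d+1]$ as a
summand.
\end{proposition}

\begin{proof}
Let $i$ be the inclusion of the nonreduced locus.  The dimension bounds give
$i^*A\in{}^pD^{\le3-d}$.  By Lemma~\ref{lem:triangle}, the perverse sheaf
${}^pH^{d+1}(i^*H)$ surjects onto ${}^pH^{d+2}(S)=\IC_{N_d}$.

Consider a summand $\IC_Z(\mathcal M)[-k]$ of ${}^pj_{!*}j^*H$.  Over the
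reduced locus $Y$ is smooth, with fibres of dimension at most $n$.  Hence
$k+\codim Z\le n$.  If $k<n$, the restriction of the summand by $i$ lies in
${}^pD^{\le k-1}\subset{}^pD^{\le d}$.  If $k=n$, the summand is the constant
sheaf given by the top cohomology of the general fibre.  Its restriction lies
in ${}^pD^{\le3-d}\subset{}^pD^{\le d}$.

Thus ${}^pH^{d+1}(i^*H)={}^pH^{d+1}\mathcal N$, and this sheaf contains
$\IC_{N_d}$.  Relative hard Lefschetz gives the rest of the string.
\end{proof}

\begin{proposition}\label{prop:string-only}
If ${}^pH^k\mathcal N\ne0$, then $|k|\le d+1$ and $k\equiv d+1\pmod2$.  In that
case ${}^pH^k\mathcal N$ has strict support $N_d$ and generic rank one.
\end{proposition}

\begin{proof}
By hard Lefschetz we may assume that $k\ge0$.  Let $\IC_Z(\mathcal M)\ne0$ be
the part of ${}^pH^k\mathcal N$ with strict support $Z$.  Let $b\in Z$ be
general, and put $a=k-\dim Z$.  Near $b$, the local system $\mathcal M$ is a
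subsheaf of the ordinary cohomology sheaf $\mathcal H^a(H)$.  We claim that it
injects into $\mathcal H^{a+1}(S)$.

A germ in the kernel lifts to a germ $\alpha$ of $R^{a+m}\pi_*\Q$ at $b$.  This
germ vanishes at the nearby reduced curves, where $A=H$.  We show that
$\alpha=0$.  Its degree satisfies
\[
 a+m=n+k+\codim Z\ge3d+1.
\]
There is nothing to prove if $a+m>2n=2d+4$.  The remaining cases are
\[
 d=3,\ C_b=2L+L',\ a+m=2n;\qquad
 d=2,\ C_b=2L,\ a+m\in\{2n-1,2n\},
\]
with $L'\ne L$ in the first case.  By Lemma~\ref{lem:multiple}, $\Hilb^n(2L)$
has no odd cohomology.  So we may assume that $\alpha$ is a class of top
degree.

By Lemma~\ref{lem:multiple} and Brian\c con's bound at $L\cap L'$, the
$n$-dimensional components of $\Hilb^n(C_b)$ are indexed by triples
$(a_1,a_2,a')$ with $a_1+2a_2+a'=n$.  A general point of such a component has
$a_1$ simple points on $L$, $a_2$ tangent vectors transverse to $L$, and $a'$
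points on $L'$.  For $d=2$, omit $L'$ and take $a'=0$.

Deform $2L$ to $L+L_t$ with $L_t$ in a pencil.  The class $\alpha$ vanishes on
the flat limit of
\[
 \Sym^{a_1+a_2}L\times\Sym^{a_2}L_t\times\Sym^{a'}L',
\]
meaning the limit of the corresponding component of the Hilbert scheme.  A
transverse tangent vector is a limit of two points, one on $L$ and one on
$L_t$.  It is not a limit of two points on the same line.  The flat limit
therefore contains the component $(a_1,a_2,a')$ with positive multiplicity.
Its other components have the same $a'$ and smaller $a_2$.  By induction on
$a_2$, the class $\alpha$ vanishes on every component.  This proves the claim.

The sheaf $\mathcal H^{a+1}(S)$ is either zero or $\nu_{d,*}\Q$.  The latter
has generic rank one on $N_d$, and has no nonzero local section supported on a
proper closed subvariety of $N_d$.  Hence $Z=N_d$ and $\mathcal M$ has rank
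one.  Finally, $\mathcal H^{k+1-\dim N_d}(S)$ is nonzero only if $k+1\le n$ and
$k+1\equiv n\pmod2$.
\end{proof}

\end{document}
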